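\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{\LARGE A short proof of the regularity of the time constant\\ in a continuous model of first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} In first passage percolation on the Poisson Boolean model of $\R^d$, $d\ge 2$, the cost of a path is the length of its uncovered part. Gou\'er\'e and Th\'eret proved a Lipschitz-type estimate for the time constant of this model as a function of the radii, under the greedy condition and in the regime where the time constant is positive. We give a short proof of their theorem, in a slightly stronger form, and we deduce their continuity theorem from it. The proof measures a path by the number of large cubes it meets rather than by its length. It uses no geodesics, no skeletons and no BK inequality. The only result taken from earlier work is the existence of the time constant.

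\section{Introduction and main results}

\subsection{The Boolean model}

Throughout, $d\ge 2$ is fixed, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_\infty$ is the supremum norm and $B(c,r)$ is the open Euclidean ball with center $c$ and radius $r$. Given a finite measure $\nu$ on $(0,+\infty)$, the Boolean model driven by $\nu$ is the union $\Sigma$ of the balls $B(c,r)$, where $(c,r)$ runs over a Poisson point process with intensity $dc\otimes\nu$. A general reference is \cite{MR}.

\subsection{Paths}

By a path we mean a polygonal curve with finitely many segments. We parametrize a path $\pi$ by arc length, on an interval $[0,\ell(\pi)]$. Self-intersections are allowed.\footnote{In \cite{GT17,GT22} the vertices of a path have to be distinct. This leads to the same function $T$, since erasing a loop cannot increase the travel time.}

\subsection{First passage percolation in the Boolean model}

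\subsubsection{Model}

The travel time of a path $\pi$ is
\[
\tau(\pi)=\int_0^{\ell(\pi)}\one_{\pi(s)\notin\Sigma}\,ds .
\]
For $a,b\in\R^d$, let $T(a,b)$ be the infimum of $\tau(\pi)$ over the paths from $a$ to $b$. For $U,V\subset \R^d$, let $T(U,V)$ be the infimum of $T(a,b)$ over $a\in U$ and $b\in V$. The function $T$ is a pseudo-metric and $T(a,b)\le\|a-b\|$. The model goes back to Gou\'er\'e and Marchand \cite{GM} and to Gou\'er\'e and Th\'eret \cite{GT17}.

\subsubsection{Time constant}

The time constant $\mu(\nu)$ is defined by the following consequence of Kingman's theorem.

\begin{theorem}[{\cite[Theorem 1]{GT17}}]\label{t:shape}
There is a number $\mu(\nu)\in[0,1]$ such that $T(0,x)/\|x\|$ tends to $\mu(\nu)$ as $\|x\|\to\infty$, almost surely and in $L^1$.
\end{theorem}

The almost sure convergence is uniform in the direction of $x$. In \cite{GT17} it is assumed that $0<\int r^d\nu(dr)<\infty$. In the remaining cases the statement is trivial, because $\Sigma$ is almost surely either empty or equal to $\R^d$ \cite[Proposition 3.1]{MR}.

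\subsection{Main results}

\subsubsection{Coupling and notations}

We use the coupling of \cite{GT22}. Let $\Xi$ be a Poisson point process on $\R^d\times(0,+\infty)$ with Lebesgue intensity. A measurable map $\cR:(0,+\infty)\to[0,+\infty)$ is \emph{admissible} if the Lebesgue measure $\lambda(\cR)$ of the set $\{\cR>0\}$ is finite. In that case
\[
\Sigma_\cR=\bigcup_{(c,u)\in\Xi}B(c,\cR(u))
\]
is a Boolean model. It is driven by the measure $\nu^\cR$ which gives to a Borel set $U\subset(0,+\infty)$ the Lebesgue measure of $\cR^{-1}(U)$. We denote its travel times by $\tau_\cR$ and $T_\cR$, and we set
\[
\mu(\cR)=\mu(\nu^\cR),\qquad I(\cR)=\int_0^\infty\nu^\cR([r,+\infty))^{1/d}\,dr .
\]
The condition $I(\cR)<\infty$ is known as the \emph{greedy condition}.

\subsubsection{Statements}

Our purpose is to give a simple proof of the main theorem of Gou\'er\'e and Th\'eret \cite{GT22}.

\begin{theorem}[{\cite[Theorem 3]{GT22}}]\label{t:main}
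Let $\hat\cR$ be an admissible map with $I(\hat\cR)<\infty$ and $\mu(\hat\cR)>0$. There is a constant $C=C(d,\hat\cR)$ such that all admissible maps $\cR_1\le\hat\cR$ and $\cR_2\le\hat\cR$ satisfy
\begin{equation}\label{e:main}
|\mu(\cR_1)-\mu(\cR_2)|\le C\,I(|\cR_1-\cR_2|).
\end{equation}
\end{theorem}

The argument shows that only one of the two maps needs to be dominated. Theorem \ref{t:main} is the case $\Lambda=\lambda(\hat\cR)$ of the next statement.

\begin{theorem}\label{t:strong}
Let $\hat\cR$ be an admissible map with $I(\hat\cR)<\infty$ and $\mu(\hat\cR)>0$, and let $\Lambda\ge0$. There is a constant $C=C(d,\hat\cR,\Lambda)$ such that \eqref{e:main} holds for all admissible maps $\cR_1,\cR_2$ with $\cR_1\le\hat\cR$ and $\lambda(\cR_2)\le\Lambda$.
\end{theorem}

\paragraph{Plan of the proof of Theorem \ref{t:strong}.}
We write $T_\cR(0,x)$ as the infimum of an explicit cost $w_\cR(\gamma)$ over chains $\gamma$ of points of $\Xi$. The set of chains does not depend on $\cR$. We tile $\R^d$ with cubes of side $L$ and let $A_L(\gamma)$ be the set of cubes met by $\gamma$. Two estimates are needed, and each of them holds for all long chains at once.
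\begin{itemize}
\item[$(i)$] $|w_{\cR_1}(\gamma)-w_{\cR_2}(\gamma)|\le 2G_L(|\cR_1-\cR_2|)\,|A_L(\gamma)|$, where the random variable $G_L(f)$ has mean of order at most $I(f)$. This is a bound on greedy lattice animals.
\item[$(ii)$] $w_{\hat\cR}(\gamma)\ge\kappa|A_L(\gamma)|$ with probability at least $3/4$, for suitable $L$ and $\kappa>0$. Once the radii are truncated at $L$, this follows from a one-step renormalization. The effect of the truncation is controlled by $(i)$.
\end{itemize}
Together they bound the ratio $w_{\cR_2}/w_{\cR_1}$ uniformly over chains, hence the ratio of the time constants.

\medskip

Theorem \ref{t:strong} also shortens the proof of the continuity theorem of \cite{GT22}.

\begin{theorem}[{\cite[Theorem 5]{GT22}}]\label{t:cont}
Let $\hat\cR$ be an admissible map with $I(\hat\cR)<\infty$. Let $\cR_n\le\hat\cR$, $n\in\N\cup\{\infty\}$, be admissible maps such that $\cR_n\to\cR_\infty$ almost everywhere. Then $\mu(\cR_n)\to\mu(\cR_\infty)$.
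\end{theorem}

\subsubsection{Links with earlier work}

To our knowledge, the only earlier proof of Theorem \ref{t:main} is the original one. It goes through a linear bound on the Euclidean length of suitable geodesics. That bound requires the construction of these geodesics, two kinds of skeletons, a passage time in which each ball may be used only once, a BK inequality for Poisson processes, and the greedy paths theorem of \cite{GM}. The original proof of Theorem \ref{t:cont} needs, in addition, the characterization of $\mu>0$ from \cite{GT17} and the openness of the strongly subcritical regime.

None of these tools is used here. We count cubes in both $(i)$ and $(ii)$, so we never compare the length of a path with the length of a coarse version of it. One first moment estimate (Lemma \ref{l:greedy}) then deals with the change of radii, with the large balls and with the cubes that can be left too quickly. We do not recover the results of \cite{GT22} on the geometry of geodesics, and we make no attempt to optimize $C$.

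Several ideas are borrowed. The cost $w_\cR$ is the local travel time of \cite{GT22}, and the first inequality in \eqref{e:perturb} below comes from that paper, as does the plan of combining it with a greedy estimate. Estimate $(ii)$ is modeled on Kesten's lemma for long self-avoiding paths \cite[Proposition 5.8]{Kesten}. The use of annuli that are slow to cross, with large balls treated as a greedy perturbation, is taken from \cite{GT17}. Greedy lattice animals were introduced in \cite{CGGK}. Lemma \ref{l:greedy} and Corollary \ref{c:greedy} are variants of estimates of Martin \cite{Martin} and of Gou\'er\'e and Marchand \cite{GM}, and the decomposition of the weights into level sets is Martin's. Lattice animals have been used to study the regularity of other time constants by Scholler \cite{Scholler}, by Can, Nakajima and Nguyen \cite{CNN}, and by Dubin and Gorski \cite{DG}. In particular, \cite{CNN} combines them with a one-step renormalization and splits a finitely dependent field into independent ones, as we do.

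\subsection{Organization of the paper}

Section \ref{s:size} establishes $(i)$ and $(ii)$. Theorems \ref{t:strong} and \ref{t:cont} are deduced in Section \ref{s:proofs}.

\section{Control on the size of a chain}\label{s:size}

\subsection{Chains and animals}

\paragraph{Chains.}
A \emph{chain} $\gamma$ from $0$ to $x\in\R^d$ is given by $x$ and by a sequence $(c_1,u_1),\dots,(c_n,u_n)$ of $n\ge0$ distinct points of $\Xi$. We put $c_0=0$ and $c_{n+1}=x$, and we also write $\gamma$ for the path with vertices $c_0,\dots,c_{n+1}$. For an admissible map $\cR$, the \emph{cost} of $\gamma$ is
\[
w_\cR(\gamma)=\sum_{i=0}^n\big(\|c_{i+1}-c_i\|-r_i-r_{i+1}\big)_+ ,
\]
where $r_i=\cR(u_i)$ for $1\le i\le n$ and $r_0=r_{n+1}=0$. It is non-increasing in $\cR$.

\begin{lemma}\label{l:chain}
Every chain satisfies $\tau_\cR(\gamma)\le w_\cR(\gamma)$. Moreover, $T_\cR(0,x)$ is the infimum of $w_\cR(\gamma)$ over the chains from $0$ to $x$.\footnote{This settles measurability. The infimum is countable, the same formula holds from any starting point, and $T_\cR$ is continuous, so that $T_\cR(U,V)$ can be computed on countable dense subsets of $U$ and $V$.}
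\end{lemma}

\begin{proof}
The balls $B(c_i,r_i)$ and $B(c_{i+1},r_{i+1})$ cover the segment $[c_i,c_{i+1}]$, except for a part of length $(\|c_{i+1}-c_i\|-r_i-r_{i+1})_+$. This gives the first claim, and it shows that $T_\cR(0,x)\le F(x)$, where $F(x)$ denotes the infimum in the statement.

The function $F$ does not change if we allow repeated points in a chain, because cutting out a loop only removes terms from the cost. We have $F(0)=0$. As $x$ appears only in the last term of the cost, $F$ is $1$-Lipschitz.

We claim that $F$ is constant on each ball $B(c,r)$ with $(c,u)\in\Xi$ and $r=\cR(u)$. Let $x$ and $y$ be in this ball. Given a chain from $0$ to $x$, append $(c,u)$ to its sequence and replace the endpoint by $y$. The last term $(\|x-c_n\|-r_n)_+$ of the cost becomes
\[
(\|c-c_n\|-r_n-r)_+ +(\|y-c\|-r)_+\le(\|x-c_n\|-r_n)_+ .
\]
Hence $F(y)\le F(x)$, and the claim follows by symmetry.

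If $\pi$ is any path from $0$ to $x$, the function $F\circ\pi$ is thus $1$-Lipschitz, and its derivative vanishes whenever $\pi(s)\in\Sigma_\cR$. Integrating this derivative gives $F(x)\le\tau_\cR(\pi)$. So $F(x)\le T_\cR(0,x)$.
\end{proof}

\paragraph{Animals.}
Two sites $z,z'\in\Z^d$ are neighbors if $\|z-z'\|_\infty=1$. An \emph{animal} is a finite connected subset $A$ of $\Z^d$ which contains $0$, and $|A|$ is its cardinality. For a family $Y=(Y_z)_{z\in\Z^d}$ of non-negative weights, let
\[
G(Y)=\sup_{A\text{ animal}}\frac1{|A|}\sum_{z\in A}Y_z .
\]
Note that $G(Y+Y')\le G(Y)+G(Y')$.

Let $L>0$. The cubes $Q_z=Lz+[-L/2,L/2)^d$, $z\in\Z^d$, form a partition of $\R^d$. For a chain $\gamma$, set
\[
A_L(\gamma)=\{z\in\Z^d:\text{ the path $\gamma$ meets }Q_z\}.
\]
This is an animal, since $\gamma$ is a curve starting in $Q_0$ and the closures of two distinct cubes intersect only if their indices are neighbors. For an admissible map $f$, set
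\[
G_L(f)=G(Y^f),\qquad\text{where}\quad Y^f_z=\sum_{(c,u)\in\Xi,\ c\in Q_z}f(u).
\]

\paragraph{Changing the radii.}
Each radius $r_i$ enters two terms of the cost, and the points $(c_i,u_i)$ of a chain are distinct. Therefore, for all admissible maps $\cR,\cS$ and every chain $\gamma$,
\begin{equation}\label{e:perturb}
|w_\cR(\gamma)-w_\cS(\gamma)|\le2\sum_{i=1}^n|\cR(u_i)-\cS(u_i)|\le2\,G_L(|\cR-\cS|)\,|A_L(\gamma)| .
\end{equation}

\subsection{Main result}

The following proposition is estimate $(ii)$ of the plan.

\begin{prop}\label{p:size}
Let $\hat\cR$ be an admissible map with $I(\hat\cR)<\infty$ and $\mu(\hat\cR)>0$. There are numbers $L,\kappa>0$, which depend only on $d$ and $\hat\cR$, and an event $\cE$ with $\P[\cE]\ge3/4$, such that the following holds on $\cE$. For every $x$ with $\|x\|_\infty\ge2dL$ and every chain $\gamma$ from $0$ to $x$,
\[
w_{\hat\cR}(\gamma)\ge\kappa\,|A_L(\gamma)| .
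\]
\end{prop}

We prove it in Section \ref{s:proofsize}, after the estimates on $G$.

\subsection{Greedy animals}

\begin{lemma}\label{l:greedy}
There is a constant $K=K(d)$ with the following property. If the weights $Y_z\ge0$ are independent and $\E[e^{Y_z}\one_{Y_z>0}]\le q$ for all $z$, then $\E[G(Y)]\le Kq^{1/d}$.
\end{lemma}

\begin{proof}
Let $t>0$ and suppose that $G(Y)>3t$. Choose an animal $A$ with $\sum_{z\in A}Y_z>3t|A|$. Going around a spanning tree of $A$, we obtain a walk from $z_0=0$ which visits all of $A$ in fewer than $2|A|$ steps. Let $z_1,\dots,z_m$ be the sites of $A$ with positive weight, in the order of their first visits. Then $1\le m\le|A|$ and $\sum_{j=1}^m\|z_j-z_{j-1}\|_\infty\le2|A|$. It follows that
\[
\prod_{j=1}^m e^{Y_{z_j}}\one_{Y_{z_j}>0}\;e^{-t(1+\|z_j-z_{j-1}\|_\infty)}\ge1 .
\]
So $\P[G(Y)>3t]$ is at most the sum of the expectations of these products, over all $m\ge1$ and all sequences of distinct sites $z_1,\dots,z_m$. We use independence and then drop the requirement that the sites be distinct. This gives
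\[
\P[G(Y)>3t]\le\sum_{m\ge1}\Big(q\sum_{z\in\Z^d}e^{-t(1+\|z\|_\infty)}\Big)^m\le\sum_{m\ge1}\big(aqt^{-d}\big)^m,
\qquad a=\int_{\R^d}e^{-\|y\|_\infty}dy .
\]
In the last step we bounded $e^{-t(1+\|z\|_\infty)}$ by the integral of $e^{-t\|y\|_\infty}$ over the unit cube centered at $z$. Summing the series when $aqt^{-d}\le1/2$, we get $\P[G(Y)>3t]\le\min(1,2aqt^{-d})$ for all $t>0$. As $d\ge2$, integration in $t$ yields $\E[G(Y)]\le\frac{3d}{d-1}(2aq)^{1/d}$.
\end{proof}

\begin{corollary}\label{c:greedy}
For every admissible map $f$ and every $L>0$,
\[
\E[G_L(f)]\le2KL\,e^{L^d\lambda(f)}\,I(f).
\]
\end{corollary}

\begin{proof}
For $r>0$, let $N^r_z$ be the number of points $(c,u)\in\Xi$ with $c\in Q_z$ and $f(u)\ge r$. For fixed $r$, these are independent Poisson variables with mean $p=L^d\nu^f([r,+\infty))\le L^d\lambda(f)$. They satisfy
\[
\E\big[e^{N_z^r}\one_{N^r_z>0}\big]=e^{-p}(e^{ep}-1)\le ep\,e^{(e-1)p}\le4p\,e^{2p}.
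\]
By Lemma \ref{l:greedy} and since $d\ge2$,
\[
\E[G(N^r)]\le2Ke^{p}p^{1/d}\le 2KL\,e^{L^d\lambda(f)}\,\nu^f([r,+\infty))^{1/d}.
\]
Now $Y^f_z=\int_0^\infty N^r_z\,dr$, so $G_L(f)\le\int_0^\infty G(N^r)\,dr$. We conclude by taking expectations.
\end{proof}

\subsection{Proof of Proposition \ref{p:size}}\label{s:proofsize}

Write $\hat\mu=\mu(\hat\cR)$ and $\hat\nu=\nu^{\hat\cR}$. For $L>0$, split the radii as $\hat\cR=\cS_L+f_L$, where
\[
\cS_L=\min(\hat\cR,L)\quad\text{and}\quad f_L=(\hat\cR-L)_+ .
\]

\paragraph{Large balls.}
We have
\[
L\lambda(f_L)^{1/d}=L\,\hat\nu((L,+\infty))^{1/d}\le I(\hat\cR)
\quad\text{and}\quad
I(f_L)=\int_L^\infty\hat\nu([r,+\infty))^{1/d}dr .
\]
By Corollary \ref{c:greedy} and the greedy condition,
\begin{equation}\label{e:large}
\frac{\E[G_L(f_L)]}L\le2K\,e^{I(\hat\cR)^d}\,I(f_L)\xrightarrow[L\to\infty]{}0 .
\end{equation}

\paragraph{Bad sites.}
Let $D_z=Lz+(-dL,dL)^d$. Say that $z\in\Z^d$ is \emph{bad} if $T_{\cS_L}(Q_z,D_z^c)<\hat\mu L$, and let $\beta^L_z$ be the indicator of this event. Its probability $p_L$ does not depend on $z$. By monotonicity and the triangle inequality,
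\[
T_{\cS_L}(Q_0,D_0^c)\ge T_{\hat\cR}(Q_0,D_0^c)\ge\inf_{\|y\|\ge dL}T_{\hat\cR}(0,y)-\sup_{\|y\|\le\sqrt d L/2}T_{\hat\cR}(0,y).
\]
By Theorem \ref{t:shape}, the right-hand side divided by $L$ converges almost surely to $(d-\sqrt d/2)\hat\mu$. This limit is larger than $\hat\mu$, because $\hat\mu>0$ and $d\ge2$. Hence $p_L\to0$ as $L\to\infty$.

A path from $Q_z$ to $D_z^c$ can be stopped when it first leaves $D_z$, so $\beta^L_z$ is determined by $\Sigma_{\cS_L}\cap D_z$. As $\cS_L\le L$, it depends only on the points $(c,u)\in\Xi$ with $\|c-Lz\|_\infty<(d+1)L$. The variables $\beta_z^L$ are therefore independent when $z$ ranges over one residue class modulo $(2d+2)\Z^d$. We write $\beta^L$ as the sum of its restrictions to these classes, extended by zero, and we apply Lemma \ref{l:greedy} to each of them with $q=ep_L$. This gives
\begin{equation}\label{e:bad}
\E[G(\beta^L)]\le(2d+2)^dK(ep_L)^{1/d}\xrightarrow[L\to\infty]{}0 .
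\end{equation}

\paragraph{Conclusion.}
Put $\kappa=\hat\mu L/(4(2d)^d)$. By \eqref{e:large}, \eqref{e:bad} and Markov's inequality, we can fix $L=L(d,\hat\cR)$ such that the event
\[
\cE=\{G(\beta^L)\le1/2\}\cap\{G_L(f_L)\le\kappa/2\}
\]
has probability at least $3/4$. Assume that $\cE$ occurs. Let $\gamma$ be a chain from $0$ to $x$ with $\|x\|_\infty\ge2dL$, and let $A=A_L(\gamma)$.

For $z\in A$, the path $\gamma$ meets $Q_z$, and at least one of its two endpoints lies outside $D_z$. Follow $\gamma$ from a point of $Q_z$ towards that endpoint, until it leaves $D_z$. If $z$ is not bad, this shows that
\[
\int_0^{\ell(\gamma)}\one_{\gamma(s)\in D_z\setminus\Sigma_{\cS_L}}\,ds\ge\hat\mu L .
\]
At least half of the sites of $A$ are not bad, since $G(\beta^L)\le1/2$. Each point of $\R^d$ belongs to at most $(2d)^d$ of the sets $D_z$. Summing over $z$ and using Lemma \ref{l:chain}, we obtain
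\[
w_{\cS_L}(\gamma)\ge\tau_{\cS_L}(\gamma)\ge\frac{\hat\mu L}{(2d)^d}\,\frac{|A|}2=2\kappa|A| .
\]
Finally, \eqref{e:perturb} gives $w_{\hat\cR}(\gamma)\ge w_{\cS_L}(\gamma)-2G_L(f_L)|A|\ge\kappa|A|$. \qed

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:strong}}

It suffices to prove Theorem \ref{t:strong}. Let $L$, $\kappa$ and $\cE$ be given by Proposition \ref{p:size}, and let $\Delta=|\cR_1-\cR_2|$. We may assume that $I(\Delta)<\infty$. Since $\lambda(\Delta)\le\lambda(\hat\cR)+\Lambda$, Corollary \ref{c:greedy} gives
\[
\E[G_L(\Delta)]\le M:=2KL\,e^{L^d(\lambda(\hat\cR)+\Lambda)}\,I(\Delta).
\]
By Markov's inequality, the event $\cE\cap\{G_L(\Delta)\le2M\}$ has probability at least $1/4$. We work on this event and set $\epsilon=4M/\kappa$.

Let $\gamma$ be a chain from $0$ to $x$, with $\|x\|_\infty\ge2dL$. Using \eqref{e:perturb}, then Proposition \ref{p:size}, and then $\cR_1\le\hat\cR$, we get
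\[
|w_{\cR_1}(\gamma)-w_{\cR_2}(\gamma)|\le4M|A_L(\gamma)|\le\epsilon\,w_{\hat\cR}(\gamma)\le\epsilon\,w_{\cR_1}(\gamma).
\]
Thus $(1-\epsilon)_+\,w_{\cR_1}(\gamma)\le w_{\cR_2}(\gamma)\le(1+\epsilon)\,w_{\cR_1}(\gamma)$. By Lemma \ref{l:chain}, taking the infimum over $\gamma$ gives
\[
(1-\epsilon)_+\,T_{\cR_1}(0,x)\le T_{\cR_2}(0,x)\le(1+\epsilon)\,T_{\cR_1}(0,x).
\]
Divide by $\|x\|$ and let $\|x\|\to\infty$. The limits in Theorem \ref{t:shape} are almost sure and deterministic, and our event has positive probability. Therefore
\[
|\mu(\cR_1)-\mu(\cR_2)|\le\epsilon\,\mu(\cR_1)\le\epsilon .
\]
This is \eqref{e:main} with $C=8KL\kappa^{-1}e^{L^d(\lambda(\hat\cR)+\Lambda)}$. \qed

\subsection{Proof of Theorem \ref{t:cont}}

\paragraph{Case $\mu(\cR_\infty)>0$.}
The maps $\Delta_n=|\cR_n-\cR_\infty|$ are bounded by $\hat\cR$ and tend to $0$ almost everywhere. As $\lambda(\hat\cR)<\infty$, dominated convergence gives $\nu^{\Delta_n}([r,+\infty))\to0$ for each $r>0$. As $I(\hat\cR)<\infty$, a second application gives $I(\Delta_n)\to0$. We apply Theorem \ref{t:strong} with $\cR_\infty$ as the dominating map, $\cR_1=\cR_\infty$, $\cR_2=\cR_n$ and $\Lambda=\lambda(\hat\cR)$. It yields $|\mu(\cR_n)-\mu(\cR_\infty)|\le CI(\Delta_n)\to0$.

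\paragraph{Case $\mu(\cR_\infty)=0$.}
Here the usual upper semicontinuity argument is enough, as in \cite{GT22}. Fix $x\ne0$. Almost surely $\cR_n(u)\to\cR_\infty(u)$ for all $(c,u)\in\Xi$, and then $w_{\cR_n}(\gamma)\to w_{\cR_\infty}(\gamma)$ for every chain. By Lemma \ref{l:chain}, $\limsup_nT_{\cR_n}(0,x)\le T_{\cR_\infty}(0,x)$.

The triangle inequality and stationarity give $\E[T_{\cR_n}(0,kx)]\le k\,\E[T_{\cR_n}(0,x)]$ for all integers $k\ge1$. Hence $\mu(\cR_n)\le\E[T_{\cR_n}(0,x)]/\|x\|$. Since $T_{\cR_n}(0,x)\le\|x\|$, Fatou's lemma gives
\[
\limsup_{n\to\infty}\mu(\cR_n)\le\frac{\E[T_{\cR_\infty}(0,x)]}{\|x\|}.
\]
By Theorem \ref{t:shape}, the right-hand side tends to $0$ as $\|x\|\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{CNN}
V.~H. Can, S.~Nakajima and V.~Q. Nguyen.
\newblock Lipschitz-continuity of time constant in generalized first-passage percolation.
\newblock arXiv:2312.03550, 2023.

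\bibitem{CGGK}
J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten.
\newblock Greedy lattice animals I: upper bounds.
\newblock {\em Ann. Appl. Probab.}, 3(4):1151--1169, 1993.

\bibitem{DG}
K.~Dubin and C.~Gorski.
\newblock Lipschitz continuity of the time constant for continuum percolation.
\newblock arXiv:2605.31568, 2026.

\bibitem{GM}
J.-B. Gou\'er\'e and R.~Marchand.
\newblock Continuous first-passage percolation and continuous greedy paths model: linear growth.
\newblock {\em Ann. Appl. Probab.}, 18(6):2300--2319, 2008.

\bibitem{GT17}
J.-B. Gou\'er\'e and M.~Th\'eret.
\newblock Positivity of the time constant in a continuous model of first passage percolation.
\newblock {\em Electron. J. Probab.}, 22, 2017. Theorem numbers refer to arXiv:1610.05901.

\bibitem{GT22}
J.-B. Gou\'er\'e and M.~Th\'eret.
\newblock Continuity of the time constant in a continuous model of first passage percolation.
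\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 58(4), 2022. Theorem numbers refer to arXiv:2011.13595.

\bibitem{Kesten}
H.~Kesten.
\newblock Aspects of first passage percolation.
\newblock In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, pages 125--264. Springer, 1986.

\bibitem{Martin}
J.~B. Martin.
\newblock Linear growth for greedy lattice animals.
\newblock {\em Stochastic Process. Appl.}, 98(1):43--66, 2002.

\bibitem{MR}
R.~Meester and R.~Roy.
\newblock {\em Continuum percolation}.
\newblock Cambridge University Press, 1996.

\bibitem{Scholler}
J.~Scholler.
\newblock On the time constant in a dependent first passage percolation model.
\newblock {\em ESAIM Probab. Stat.}, 18:171--184, 2014.

\end{thebibliography}

\end{document}
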